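\documentclass[a4paper,12pt]{article}

\usepackage{stmaryrd}
\usepackage{enumerate}
\usepackage{amsthm}
\usepackage[leqno]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Ind}{I}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bX}{\bar{\mathcal{X}}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\life}{\llbracket 0,\tau\llbracket}
\newcommand{\dead}{\llbracket \tau,\infty\llbracket}
\newcommand{\NUPBR}{NUPBR$_{\rm loc}$}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
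\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Supermartingale deflators \\ for a general set of processes \\ without adaptedness, convexity or a numeraire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $\X$ be a set of nonnegative processes in infinite continuous time which is stable under switching and for which $0$ is absorbing. We prove that $\X$ has a strictly positive generalised supermartingale deflator if and only if the convex hull of $\X_t$ is bounded in $L^0$ for each $t$. No adaptedness, convexity, path regularity or strictly positive element is needed. This proves a conjecture of B\'alint. If $\X$ is convex and right-continuous in probability, we show that its closure is automatically stable under switching on the information carried by the ratios of its elements. Boundedness then yields a unique best element in the closure, relative to which all processes are true supermartingales in that larger filtration. We use this to characterise dynamic share viability and to answer a question of Harms, Liu and Neufeld.
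\end{abstract}

\noindent {\bf Mathematics subject classification (2020): } 60G48, 91B02, 91G99
\\
\noindent {\bf Keywords: } $L^0$-boundedness, generalised supermartingale, NUPBR, limited information, fork-convexity, numeraire portfolio, absence of numeraire

\section{Introduction}

Let $\X$ be a set of nonnegative stochastic processes starting at $1$, and suppose that one may switch from one element to another using the information in a filtration $\FF$. The processes need not be adapted to $\FF$, and all of them may be zero from some random time $\tau$ on. We study two questions. When is there a strictly positive $Y$ such that $XY$ is, in a suitable sense, a supermartingale for every $X\in\X$? And when can $1/Y$ be chosen as a limit of elements of $\X$, so that it is a best element? In both cases the answer is an $L^0$-boundedness condition.

For convex $\X$, the first question has been settled under either of the following two assumptions:
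\begin{gather}
\text{$\X$ contains a strictly positive process,}\label{ass pos}\\
\text{every $X\in\X$ is adapted to $\FF$.}\label{ass ad}
\end{gather}
Kardaras \cite{Kar13a} assumes \eqref{ass pos} and obtains a $Y$ for which each $Z=XY$ is a generalised supermartingale, meaning that $E[Z_t/Z_s\,|\,\F_s]\le1$ for $s\le t$. B\'alint \cite{Bal22} assumes \eqref{ass ad}, and conjectures in \cite[Section~3]{Bal22} that his characterisation by the local boundedness condition \NUPBR{} survives without it. Harms, Liu and Neufeld \cite{HLN21} dispense with both assumptions in discrete time. In continuous time they do so when some element lives until $\tau$ and the law of $\tau$ is supported on its atoms. The constructions in \cite{Bal22} and \cite{HLN21} paste together local deflators. Pasting in time relies on the tower property and hence on \eqref{ass ad}, while pasting over the values of $\tau$ is only straightforward for countably many values.

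Our first main result, Theorem~\ref{thm main}, removes \eqref{ass pos} and \eqref{ass ad} together and so proves the conjecture. It also removes convexity and all regularity in time. The proof pastes nothing. For each $s$, we form the set of all weighted sums of future returns which can be obtained from time $s$ on, and we let $Y_s$ be the log-optimal element of its closed convex hull. The deflator inequality is then the first-order condition for $Y_s$.

For convex sets, much more is true. Split the initial value between $X$ and $X'$, and at time $s$ move the two parts into $V$ and $V'$. The resulting position holds the fraction $X_s/(X_s+X'_s)$ in $V$, although this fraction need not be $\F_s$-measurable. The switching property allows us to copy this position, and repeating the operation produces all Bernstein polynomials of the fraction. In the limit, we can therefore switch on any event determined by ratios of elements of $\X$. This is Theorem~\ref{thm info}: up to a closure and a change of units, every convex set in the non-adapted framework is an adapted one for a canonical larger filtration $\GG$. From this we obtain in Theorem~\ref{thm best} a unique best element and true $\GG$-supermartingales, and in Theorem~\ref{thm dsv} a dual characterisation of the global boundedness condition DSV.

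Section~1.1 fixes notation, Section~1.2 introduces the boundedness conditions and their dual objects, Section~1.3 states the results, and Section~1.4 relates them to earlier work. Section~2 contains the proofs. Section~3 gives three counterexamples, which show that the results cannot be merged into one and settle the remaining conjectures of \cite[Section~3]{Bal22}. Three auxiliary lemmas are proved in the appendix.

\subsection{Notation}

Throughout, $(\Omega,\F,P)$ is a complete probability space and $\FF=(\F_t)_{t\ge0}$ is a filtration whose $\F_0$ contains the null sets. Relations between random variables or events are meant $P$-a.s. The space $L^0_+$ of nonnegative finite random variables carries the topology of convergence in probability. We set $0/0=1$ and $a/0=\infty$ for $a>0$. The letter $q$ always denotes a nonnegative rational number.

A \emph{process} is a family $X=(X_t)_{t\ge0}$ in $L^0_+$, and we identify versions unless we speak of paths. We call $X$ \emph{strictly positive} if $X_t>0$ for each $t$, and \emph{absorbing} if $\{X_s=0\}\subseteq\{X_t=0\}$ for $s\le t$. RC and RCLL stand for right-continuous and right-continuous with left limits. A set $\X$ of processes is absorbing, or adapted, if all its elements are. We put $\X_t:=\{X_t:X\in\X\}$ and write $\Omega_t$ for the essential union of the events $\{X_t>0\}$, $X\in\X$. For $s\ge0$ and $A\in\F$, the \emph{switching operator} is given by
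\[
sw^{s,A}(X,X')_t:=\begin{cases} X_sX'_t/X'_s &\text{on $A\cap\{X'_s>0\}$ if $t\ge s$,}\\ X_t &\text{otherwise,}\end{cases}
\]
and $sw^s:=sw^{s,\Omega}$.

\begin{definition}\label{def sets}
The following conditions refer to a nonempty set $\X$ of processes.
\begin{enumerate}
\item[(A)] $X_0=1$ for each $X\in\X$.
\item[(R)] Each $X\in\X$ is RC in probability.
\item[(C)] $\X$ is convex.
\item[(S)] $sw^{s,A}(X,X')\in\X$ for all $s\ge0$, $A\in\F_s$ and $X,X'\in\X$.
\item[(D)] The same as (S), but only required if $A\cap\{X'_s=0\}\subseteq\{X_s=0\}$.
\end{enumerate}
We call $\X$ a \emph{switching set} if it satisfies (A) and (S), and an \emph{SP} if it satisfies (A), (R), (C) and (D).
\end{definition}

Condition (S) is the switching property of \cite[Definition~2.4]{HLN21}. For absorbing sets, (D) is the one of \cite[Definition~1.1]{Bal22}. So an SP is a ``set of processes'' in the sense of \cite{Bal22}, with adaptedness dropped and right-continuity of paths weakened to (R). Finite horizons and discrete time are covered by piecewise constant extension.

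Let $\X$ be an absorbing SP. We write $\cl\X$ for its closure in the product topology of $(L^0_+)^{[0,\infty)}$, and
\[
\bX:=\{V\in\cl\X: V\text{ is absorbing and RC in probability}\}.
\]
This set is convex and satisfies (S) by Lemma~\ref{lem closure}.

\begin{definition}\label{def G}
Let $\G^0_s$ be generated by $\F_s$ and the random variables
\begin{equation}\label{eq w}
\frac{X_r}{X_r+X'_r}\,\Ind_{\{X_r>0\}},\qquad r\le s,\quad X,X'\in\X.
\end{equation}
The \emph{ratio filtration} $\GG=(\G_s)_{s\ge0}$ is given by $\G_s:=\bigcap_{u>s}\G^0_u$.
\end{definition}

The filtration $\GG$ satisfies the usual conditions. It equals $\FF$ if $\X$ is adapted and $\FF$ is right-continuous. In general $\X$ is not $\GG$-adapted, because $\GG$ does not see a positive factor common to all elements. For an absorbing SP, Lemma~\ref{lem life} provides a $\GG$-stopping time $\tau>0$ with $\Omega_t=\{t<\tau\}$ for all $t$. We call it the \emph{lifetime} of $\X$.

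\subsection{Boundedness conditions}

We use a local and a global condition. They come from \cite{CCFM17} and \cite{BS22}, respectively, and were transferred to abstract sets of processes in \cite{Bal22}. In the first, we insert a convex hull, which changes nothing for an SP.

\begin{definition}
A set $\X$ satisfies \emph{no unbounded profit with bounded risk locally (\NUPBR)} if $\conv\X_t$ is bounded in $L^0$ for each $t\ge0$.
\end{definition}

\begin{definition}
Let $\X$ be an absorbing SP. An element $\hat X\in\X$ is \emph{dominating} if $\{\hat X_t>0\}=\Omega_t$ for all $t$. Then $\X$ satisfies \emph{dynamic share viability (DSV) for $\hat X$} if the variables
\[
\ell(X):=\liminf_{q\upuparrows\tau}X_q/\hat X_q,\qquad X\in\X,
\]
are finite and form a bounded subset of $L^0$.
\end{definition}

If the paths are RC and $\hat X>0$ on $\life$, restricting to rational times does not affect $\ell(X)$. On the dual side we have three notions.

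\begin{definition}
Let $Y$ be a strictly positive process, not necessarily adapted. It is a \emph{generalised supermartingale deflator (GSMD)} for $\X$ if
\[
E\Big[\frac{X_tY_t}{X_sY_s}\,\Big|\,\F_s\Big]\le1\qquad\text{for all $X\in\X$ and $s\le t$.}
\]
For a filtration $\HH$, it is an \emph{$\HH$-supermartingale deflator ($\HH$-SMD)} if $XY$ is an $\HH$-supermartingale for every $X\in\X$.
\end{definition}

If $\HH\supseteq\FF$, every $\HH$-SMD is a GSMD. The convention $0/0=0$ of \cite{HLN21} gives a weaker notion of GSMD. Our theorems hold for that notion as well, since the necessity of \NUPBR{} only uses the inequality for $s=0$.

\begin{definition}\label{def best}
Let $\X$ be an absorbing SP. A process $X^*\in\bX$ with $\{X^*_t>0\}=\Omega_t$ for all $t$ is a \emph{best element} if for every $X\in\bX$, there is an RCLL $\GG$-supermartingale $M^X$ with
\[
M^X_t=X_t/X^*_t\ \text{ on }\{t<\tau\}\text{ for each }t,\qquad M^X=M^X_{\tau-}\ \text{ on }\dead.
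\]
\end{definition}

Thus the ratio $X/X^*$ is frozen just before $\tau$. This asks for more than the supermartingale property of $(X/X^*)\Ind_{\life}$, where the jump to $0$ at $\tau$ can compensate a positive drift.

\subsection{The main results}

Our first result is the dual characterisation of \NUPBR{} with no assumption other than switching.

\begin{theorem}\label{thm main}
Let $\X$ be a switching set or an SP. Then the following are equivalent:
\begin{enumerate}[$\rm (1)$]
\item $\X$ is absorbing and satisfies \NUPBR.
\item There exists a GSMD for $\X$.
\end{enumerate}
If $\X$ is adapted, they are also equivalent to:
\begin{enumerate}
\item[$\rm (3)$] There exists an adapted $\FF$-SMD for $\X$.
\end{enumerate}
\end{theorem}

For an SP, ``(1) $\Leftrightarrow$ (2)'' is B\'alint's conjecture and ``(1) $\Leftrightarrow$ (3)'' is \cite[Theorem~1.23]{Bal22}. The next result is structural and needs no boundedness.

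\begin{theorem}\label{thm info}
Let $\X$ be an absorbing SP. Then $\bX$ satisfies {\rm (S)} for the ratio filtration: $sw^{s,A}(V,V')\in\bX$ for all $s\ge0$, $A\in\G_s$ and $V,V'\in\bX$.
\end{theorem}

In financial terms, the axioms (C) and (D) cannot keep an investor from observing relative prices, even if $\FF$ is trivial. This allows us to replace the generalised supermartingales in Theorem~\ref{thm main} by true ones and to single out a canonical deflator.

\begin{theorem}\label{thm best}
Let $\X$ be an SP. Then the following are equivalent:
\begin{enumerate}[$\rm (1)$]
\item $\X$ is absorbing and satisfies \NUPBR.
\item There exists a $\GG$-SMD for $\X$.
\item $\X$ is absorbing and has a best element $X^*$.
\end{enumerate}
In that case $X^*$ is unique, and the process $Y^*$ which equals $1/X^*$ on $\life$ and $1$ on $\dead$ is a $\GG$-SMD.
\end{theorem}

\begin{remark}
\textbf{1)} The filtration cannot be reduced. If an $\HH$-SMD exists for a right-continuous $\HH\supseteq\FF$, then the variables \eqref{eq w} are $\HH$-adapted, and so $\HH\supseteq\GG$.

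\textbf{2)} If (1) holds and $\bar X\in\X$ is strictly positive, then $X/\bar X=M^X/M^{\bar X}$ has a version which is a $\GG$-semimartingale, for each $X\in\X$.

\textbf{3)} In \cite{Kar13a}, \eqref{ass pos} holds and one may only switch into strictly positive processes. The strictly positive elements of such a set form an SP, and they are dense by (C). Since the deflator properties pass to the closure by Fatou's lemma, the existence statements for deflators above also cover that setting.
\end{remark}

Because $X^*=X/M^X$ wherever $X>0$, the best element inherits path regularity from $\X$ before $\tau$. For the markets of \cite{HLN21}, we can also obtain a left limit at $\tau$.

\begin{cor}\label{cor rcll}
Let $\X$ be an SP. Suppose that each $X\in\X$ has RCLL paths and vanishes from the first time on at which $X$ or $X_-$ is zero. Then \NUPBR{} holds if and only if there is a GSMD with strictly positive RCLL paths. If $\X$ is adapted and $\FF$ is right-continuous, it can be chosen as an adapted $\FF$-SMD.
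\end{cor}

Finally, the single process $X^*$ decides DSV for all dominating elements at once.

\begin{theorem}\label{thm dsv}
Let $\X$ be an absorbing SP and $\hat X\in\X$ dominating. Then the following are equivalent:
\begin{enumerate}[$\rm (1)$]
\item $\X$ satisfies DSV for $\hat X$.
\item There exists a $\GG$-SMD $Y$ with $\liminf_{q\upuparrows\tau}\hat X_qY_q>0$.
\item $\X$ has a best element $X^*$, and $\lim_{q\upuparrows\tau}\hat X_q/X^*_q>0$.
\end{enumerate}
\end{theorem}

In the adapted case, ``(1) $\Leftrightarrow$ (2)'' corresponds to \cite[Corollary~1.20]{Bal22}. Example~\ref{ex fbm} shows that Theorem~\ref{thm best} fails without convexity. Example~\ref{ex dsv} shows that ``$\GG$-SMD'' cannot be replaced by ``GSMD'' in Theorem~\ref{thm dsv}.

\subsection{Comparison to the literature}

Abstract sets with a switching property go back to Kabanov \cite{Kab97} and \v{Z}itkovi\'c \cite{Zit02}. The three papers closest to ours are \cite{Kar13a}, \cite{Bal22} and \cite{HLN21}, and all of them assume convexity.

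Generalised supermartingales are due to Kardaras \cite{Kar13a}, and his static existence theorem, recalled in Lemma~\ref{lem static}, is our main external tool. He applies it to the values $\X_t$, whereas we apply it to future returns. The adapted counterpart of our construction (Lemma~\ref{lem adapted}) is an essential supremum of conditional expectations. This is a standard device; for related existence proofs see Rokhlin \cite{Rok10} and Imkeller and Perkowski \cite{IP15}.

From B\'alint \cite{Bal22} we take the framework, the lifetime and, in the proof of Theorem~\ref{thm dsv}, the idea of freezing ratios at their lower limit and compactifying time. He expected the characterisation of DSV to need an adjustment without adaptedness, because the minimum principle used to construct the deflator is unavailable. It turns out that the deflator always exists, and that the converse implication is the one which fails for GSMDs.

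Harms, Liu and Neufeld obtain non-adapted deflators in \cite[Theorems~2.14 and 2.18]{HLN21}. For lifetimes with a general law they treat adapted sets under additional boundedness or independence conditions \cite[Theorems~2.21 and 2.25]{HLN21}, and they leave open to what extent additional conditions are necessary. By Corollary~\ref{cor rcll}, none are needed for the existence of an RCLL deflator, with or without adaptedness, and no dominating element is needed either.

Under both \eqref{ass pos} and \eqref{ass ad}, the best element is the numeraire portfolio; see Karatzas and Kardaras \cite{KK07}. For abstract sets, Kardaras \cite[Theorems~1.3 and 1.7]{Kar13b} then proves the semimartingale property and finds the best element in the Emery closure. Step~4 in our proof of Theorem~\ref{thm best} follows the same idea. Under \eqref{ass pos} alone, \cite[Theorem~2.3]{Kar13a} gives a best element in the generalised sense if the set of terminal values is closed. We are not aware of a precedent for Theorem~\ref{thm info}. The approximation step in its proof is in the spirit of the Stone--Weierstrass theorem for $[0,1]$-valued functions of von Neumann and Jewett \cite{Jew63}.

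\section{Proofs}

We use the standard facts on nonnegative supermartingales (optional stopping, maximal inequality, minimum principle, convergence and regularisation) as in \cite[Chapter~VI]{DM82}.

\subsection{Proof of Theorem~\ref{thm main}}

The main work is to construct sets $\E_s$ of weighted future returns which are consistent in $s$. For a process $X$ and $s\le t$, put $R^s_t(X):=(X_t/X_s)\Ind_{\{X_s>0\}}$.

\begin{lemma}\label{lem sets}
Let $\X$ be an absorbing switching set. Let $(t_k)$ be an at most countable family of times, and let $h_k\in L^0_+$ vanish outside $\Omega_{t_k}$ and satisfy
\begin{equation}\label{eq h}
\sum_kE[h_kX_{t_k}]\le1\qquad\text{for all }X\in\X.
\end{equation}
Then there are nonempty closed convex bounded sets $\E_s\subseteq L^0_+$, $s\ge0$, whose elements vanish outside $\Omega_s$, such that for all $X\in\X$ and $s\le t$:
\begin{enumerate}[$\rm (a)$]
\item $h_kR^s_{t_k}(X)\in\E_s$ whenever $t_k\ge s$.
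\item $R^s_t(X)\,e\in\E_s$ for all $e\in\E_t$.
\item $\Ind_Be+\Ind_{B^c}e'\in\E_s$ for all $e,e'\in\E_s$ and $B=A\cap\{X_s>0\}$ with $A\in\F_s$.
\item $E[X_se]\le1$ for all $e\in\E_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=(R_u)_{u\ge s}$ be a family in $L^0_+$. Say that $U\in\X$ \emph{realises $R$ from} $W\in\X$ if $U=W$ on $[0,s]$ and $U_u\ge W_sR_u$ for all $u\ge s$. Let $\mathcal R_s$ be the set of those $R$ which can be realised from every $W\in\X$. It has three properties.

First, $R^s(X)\in\mathcal R_s$ for $X\in\X$, because $sw^s(W,X)$ realises it from $W$.

Second, let $R'\in\mathcal R_t$ and let $U$ realise $R'$ from $X$. Then $U_s=X_s$, and so $R:=R^s(U)\in\mathcal R_s$ satisfies $R_u\ge R^s_t(X)R'_u$ for $u\ge t$.

Third, let $R,R'\in\mathcal R_s$ and let $B$ be as in (c). Given $W$, let $U'$ realise $R'$ from $W$, and let $U$ realise $R$ from $X$. Since $U_s=X_s$, the process $sw^{s,A}(U',U)$ at time $u\ge s$ equals $W_sU_u/X_s\ge W_sR_u$ on $B$ and $U'_u$ on $B^c$. Hence $\Ind_BR+\Ind_{B^c}R'\in\mathcal R_s$.

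Now put $\Phi_s(R):=\sum_{k:\,t_k\ge s}h_kR_{t_k}$. This vanishes outside $\Omega_s$, and \eqref{eq h} gives $E[W_s\Phi_s(R)]\le1$ for all $W\in\X$ and $R\in\mathcal R_s$. In particular, $\Phi_s(R)$ is finite. Define $\E_s$ as the closure of the set of all $e\in L^0_+$ which are dominated by a convex combination of variables $\Phi_s(R)$, $R\in\mathcal R_s$. The three properties of $\mathcal R_s$ give (a), (b) and (c), first before and then after taking the closure. For (c) one uses
\[
\Ind_B\sum_i\alpha_i\Phi_s(R^i)+\Ind_{B^c}\sum_j\beta_j\Phi_s(R'^j)=\sum_{i,j}\alpha_i\beta_j\Phi_s(\Ind_BR^i+\Ind_{B^c}R'^j)
\]
for convex weights $(\alpha_i)$ and $(\beta_j)$. Fatou's lemma gives (d). Finally, choose $W^n\in\X$ with $\bigcup_n\{W^n_s>0\}=\Omega_s$. Then $g:=\sum_{n\ge1}2^{-n}(W^n_s\wedge1)$ is positive on $\Omega_s$ and $E[ge]\le1$ for $e\in\E_s$. So $\E_s$ is bounded.
\end{proof}

\begin{lemma}\label{lem adapted}
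In Lemma~\ref{lem sets}, suppose that $\X$ is adapted. Then there is an adapted process $L$ with $E[L_0]\le1$ such that for every $X\in\X$, the process $XL$ is a supermartingale and $L_s\ge E[h_kR^s_{t_k}(X)\,|\,\F_s]$ whenever $t_k\ge s$.
\end{lemma}

\begin{proof}
Put $L_s:=\esssup_{e\in\E_s}E[e\,|\,\F_s]$, which vanishes outside $\Omega_s\in\F_s$. The lower bound is (a). By iterating (c) and passing to the limit, we see that (c) also holds with $B=A\cap\Omega_s$, and hence with $B=A$. So the family of conditional expectations is directed upwards. By (d) and monotone convergence, $E[X_sL_s]\le1$ for all $X$, and so $L_s$ is finite. Choose $e^j\in\E_t$ with $E[e^j\,|\,\F_t]\uparrow L_t$. Since $X_t=X_sR^s_t(X)$, property (b) gives
\[
E[X_tL_t\,|\,\F_s]=\lim_j X_sE[R^s_t(X)e^j\,|\,\F_s]\le X_sL_s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
``(3) $\Rightarrow$ (2)'' is clear.

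``(2) $\Rightarrow$ (1)'': The ratio $X_t/X_s$ must be finite, so $X$ is absorbing. Moreover, $E[fY_t/Y_0]\le1$ for all $f\in\conv\X_t$, and $Y_t/Y_0>0$. So $\conv\X_t$ is bounded.

``(1) $\Rightarrow$ (2), (3)'': If $\X$ is an SP, replace it by $\bX$. This is a switching set by Lemma~\ref{lem closure}, it satisfies (1), and it is adapted if $\X$ is. So we may assume that $\X$ is a switching set.

The events $\Omega_t$ decrease in $t$. Let $(t_k)_{k\ge1}$ enumerate the nonnegative rationals together with the discontinuity points of $t\mapsto P[\Omega_t]$. Then
\begin{equation}\label{eq union}
\Omega_s=\bigcup_{k:\,t_k\ge s}\Omega_{t_k}\qquad\text{for every }s\ge0.
\end{equation}
Apply Lemma~\ref{lem static} to the closure of $\conv\X_{t_k}$ to get $\hat f_k$, and put $h_k:=2^{-k}/\hat f_k$ on $\Omega_{t_k}$ and $h_k:=0$ elsewhere. Then \eqref{eq h} holds, and Lemma~\ref{lem sets} provides the sets $\E_s$. The variable in (a) is positive on $\{X_{t_k}>0\}$. By \eqref{eq union} and Lemma~\ref{lem static}, there is therefore an $e_s\in\E_s$ with $\{e_s>0\}=\Omega_s$ and
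\begin{equation}\label{eq foc}
E[(e/e_s)\Ind_{\Omega_s}]\le P[\Omega_s]\qquad\text{for all }e\in\E_s.
\end{equation}
Define $Y_s:=e_s+\Ind_{\Omega_s^c}>0$. Fix $X\in\X$, $s\le t$ and $A\in\F_s$, and put $B:=A\cap\{X_s>0\}\subseteq\Omega_s$. By (b) and (c),
\[
e:=\Ind_BR^s_t(X)\,e_t+\Ind_{B^c}e_s\in\E_s.
\]
Insert this in \eqref{eq foc} and cancel $P[\Omega_s\setminus B]$. As $X_ue_u=X_uY_u$ for all $u$, we obtain
\[
E\Big[\frac{X_tY_t}{X_sY_s}\Ind_B\Big]\le P[B].
\]
On $A\setminus B$, the ratio is $0/0=1$. So the same inequality holds with $A$ in place of $B$, and $Y$ is a GSMD.

If $\X$ is adapted, the process $L$ from Lemma~\ref{lem adapted} satisfies $L_s>0$ on $\{X_{t_k}>0\}$ for all $X$ and $t_k\ge s$, and hence on $\Omega_s$. Then $L_s+\Ind_{\Omega_s^c}$ defines an adapted $\FF$-SMD.
\end{proof}

\subsection{Proof of Theorem~\ref{thm info}}

We study the random weights with which two continuations of the same past can be mixed. We show that they generate a $\sigma$-algebra whose indicators are again such weights, and that they include the variables \eqref{eq w}.

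\begin{proof}[Proof of Theorem~\ref{thm info}]
By Lemma~\ref{lem closure}, $\bX$ is convex and satisfies (S) for $\FF$. Fix $s\ge0$. Let $\W$ be the set of all $[0,1]$-valued random variables $w$ such that
\[
wV+(1-w)V'\in\bX\qquad\text{whenever $V,V'\in\bX$ agree on $[0,s]$.}
\]
Such a mixture is absorbing and RC in probability for any $w$, and so $\W$ is closed in $L^0$. It contains the constants in $[0,1]$. Moreover,
\begin{equation}\label{eq tern}
w,a,b\in\W\quad\Longrightarrow\quad wa+(1-w)b\in\W,
\end{equation}
as we see by mixing $aV+(1-a)V'$ and $bV+(1-b)V'$ with the weight $w$.

\textit{Claim 1: $\mathcal H:=\{A\in\F:\Ind_A\in\W\}$ is a $\sigma$-algebra, and every $w\in\W$ is $\mathcal H$-measurable.} By \eqref{eq tern} and closedness, $\mathcal H$ is stable under complements, intersections and monotone limits. Let $w\in\W$, let $f:[0,1]\to[0,1]$ be continuous, and fix $n$. Put $b^0_j:=f(j/n)$ for $0\le j\le n$, and $b^{i+1}_j:=(1-w)b^i_j+wb^i_{j+1}$ for $0\le j<n-i$. By \eqref{eq tern}, $\W$ contains
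\[
b^n_0=\sum_{j=0}^n\binom nj f(j/n)\,w^j(1-w)^{n-j}.
\]
Letting $n\to\infty$ gives $f(w)\in\W$. A further limit gives $\Ind_{\{w>c\}}\in\W$ for all $c$, which proves Claim~1.

\textit{Claim 2: $\G^0_s\subseteq\mathcal H$.} Let $V,V'\in\bX$ agree on $[0,s]$. For $A\in\F_s$, we have $\Ind_AV+\Ind_{A^c}V'=sw^{s,A}(V',V)\in\bX$, so that $\F_s\subseteq\mathcal H$. Now let $w$ be the variable in \eqref{eq w}, and define
\[
U:=\tfrac12sw^r(X,V)+\tfrac12sw^r(X',V')\in\bX.
\]
Then $U_r=(X_r+X'_r)/2$. We assert that
\begin{equation}\label{eq key}
sw^r(V',U)=wV+(1-w)V'.
\end{equation}
Before time $r$, both sides equal $V'$. Let $t\ge r$ and recall that $V_r=V'_r$. On $\{V_r=0\}$, both sides vanish at $t$. On $\{V_r>0,U_r=0\}$, we have $w=0$ and both sides equal $V'_t$. On $\{V_r>0,U_r>0\}$, we have $U_t=(X_rV_t+X'_rV'_t)/(2V_r)$, and hence
\[
\frac{V'_rU_t}{U_r}=\frac{X_rV_t+X'_rV'_t}{X_r+X'_r}=wV_t+(1-w)V'_t.
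\]
This proves \eqref{eq key}. So $w\in\W$, and Claim~2 follows from Claim~1.

For arbitrary $V,V'\in\bX$, the processes $sw^s(V,V')$ and $V$ agree on $[0,s]$. By Claim~2,
\[
sw^{s,A}(V,V')=\Ind_Asw^s(V,V')+\Ind_{A^c}V\in\bX\qquad\text{for }A\in\G^0_s.
\]
Finally, let $A\in\G_s$ and $X,X'\in\X$. Then $sw^{u,A}(X,X')\in\bX$ for all $u>s$. As $u\downarrow s$, this converges to $sw^{s,A}(X,X')$ in probability at each time. Indeed, on $\{X'_s>0\}$ we use (R), and on $\{X'_s=0\}$ no switch takes place at all. So $sw^{s,A}(X,X')\in\cl\X$, and Lemma~\ref{lem closure} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm best} and Corollary~\ref{cor rcll}}

Only ``(1) $\Rightarrow$ (3)'' needs real work. We divide by a suitable element of $\bX$ to obtain a $\GG$-adapted set (step~1), and use Theorem~\ref{thm main} to get a first deflator and regular paths (step~2). This deflator provides stopping times up to which the frozen processes are bounded (step~3). We construct a best element up to each of these times (step~4), and check that these fit together (step~5).

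All supermartingales and stopping times in this subsection refer to $\GG$. If $U$ is a nonnegative supermartingale, then $U^+_t:=\lim_{q\downdownarrows t}U_q$ is an RCLL supermartingale with $E[U_u\,|\,\G_t]\le U^+_t\le U_t$ for $u>t$. If $Z$ is RC in probability and $ZU$ is a supermartingale as well, then $(ZU)^+$ is a version of $ZU^+$.

\begin{proof}[Proof of Theorem~\ref{thm best}]
``(3) $\Rightarrow$ (2)'' holds because $XY^*=M^X\Ind_{\life}$, and ``(2) $\Rightarrow$ (1)'' follows from Theorem~\ref{thm main}. For uniqueness, let $X^*$ and $X^{**}$ be best elements, and let $M$ and $M'$ be the supermartingales belonging to $X^{**}/X^*$ and $X^*/X^{**}$. Then $MM'=1$ on $\life$, and hence everywhere. So $E[M_t+1/M_t]\le2$, which forces $M_t=1$.

``(1) $\Rightarrow$ (3)'': \textit{Step 1 (change of units):} Take $(X^n)$ from Lemma~\ref{lem life} and put $N:=\sum_{n\ge1}2^{-n}X^n$. The partial sums at time $t$ are bounded in $L^0$, so $N_t$ is finite. Moreover, $N\in\cl\X$ and $\{N_t>0\}=\{t<\tau\}$.

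To see that $N$ is RC in probability, let $u_j\downarrow t$. For $X\in\X$, $v>t$ and $u_j\le v$, we have
\[
X_{u_j}=sw^{u_j}(X,X^n)_v\,X^n_{u_j}/X^n_v\qquad\text{on }\{X^n_v>0\}.
\]
The set $\bX_v$ and the sequence $(X^n_{u_j})_j$ are bounded in $L^0$. The events $\{X^n_v>0\}$ increase to $\{t<\tau\}$ as $n\to\infty$ and $v\downarrow t$, and all $X_{u_j}$ vanish on $\{t\ge\tau\}$. Hence $\bigcup_j\X_{u_j}$ is bounded in $L^0$. As $\sum_{n>m}2^{-n}X^n_{u_j}$ lies in $2^{-m}$ times the closure of $\X_{u_j}$, the series for $N_{u_j}$ converges in probability uniformly in $j$. So $N_{u_j}\to N_t$, and $N\in\bX$.

Define $\Z:=\{(X/N)\Ind_{\life}:X\in\bX\}$. For $X\in\X$, the event $\{X_t>0\}$ is in $\G_t$, and on it $N_t/X_t=\sum_n2^{-n}X^n_t/X_t$ is $\G_t$-measurable. By taking limits, we find that $\Z$ is $\GG$-adapted. Division by $N$ commutes with switching. So by Theorem~\ref{thm info}, $\Z$ is a switching set for $\GG$. It is absorbing, satisfies (R), (C) and \NUPBR, and contains $\Ind_{\life}$.

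\textit{Step 2 (a first deflator):} By Theorem~\ref{thm main}, $\Z$ has an adapted $\GG$-SMD $Y$, and we may assume $E[Y_0]=1$. Put $S:=(Y\Ind_{\life})^+$. This RCLL supermartingale vanishes on $\dead$. For $q>t$, we have $S_t\ge E[Y_q\Ind_{\{q<\tau\}}\,|\,\G_t]>0$ on $\{q<\tau\}$. By the minimum principle, a.s.
\begin{equation}\label{eq min}
\inf_{u\le t}S_u>0\qquad\text{for all }t<\tau.
\end{equation}
For $Z\in\Z$, we use from now on the version which equals $(ZY)^+/S$ on $\life$ and $0$ on $\dead$. Then $Z$ has RC paths, $ZS$ is an RCLL supermartingale, and
\begin{equation}\label{eq max}
P\big[\sup\nolimits_tZ_tS_t>c\big]\le1/c\qquad\text{for all }c>0.
\end{equation}

\textit{Step 3 (localisation):} Let $T_n:=\inf\{t:S_t<1/n\}\wedge n$. These stopping times increase and satisfy $T_n\le\tau$. By \eqref{eq min}, every $t<\tau$ satisfies $t<T_n$ for large $n$. On $\{T_n=\tau\}$ we have $S_{\tau-}\ge1/n$, so that $Z_{\tau-}$ exists and is finite. Define the adapted RCLL processes
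\[
Z^{[n]}_t:=\begin{cases}Z_{t\wedge T_n}&\text{on }\{t\wedge T_n<\tau\},\\ Z_{\tau-}&\text{on }\{\tau=T_n\le t\},\end{cases}
\]
and put $\Z^n:=\{Z^{[n]}:Z\in\Z\}$. This set is convex and absorbing and contains the constant $1$. It satisfies (S) for $\GG$ because
\[
sw^{s,A}(Z^{[n]},Z'^{[n]})=sw^{s,A}(Z,Z')^{[n]}.
\]
Indeed, on $\{s<T_n\}$ stopping commutes with switching, and on $\{s\ge T_n\}$ both sides equal $Z^{[n]}$. The variable $\kappa_n:=\inf\{S_t:t\le T_n,\ t<\tau\}$ is strictly positive, and $Z^{[n]}\le\sup_t(Z_tS_t)/\kappa_n$. By \eqref{eq max}, the set $\Z^n_n$ of values at time $n$ is bounded in $L^0$.

\textit{Step 4 (local best elements):} We show that there is an RCLL process $L^n$ with $\inf_tL^n_t>0$ such that
\begin{enumerate}[(i)]
\item $VL^n$ is a supermartingale for every $V\in\Z^n$;
\item $1/L^n$ is a limit of elements of $\Z^n$, uniformly in $t$ in probability.
\end{enumerate}
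Apply Lemma~\ref{lem static} to the closure of $\Z^n_n$ to get a $\G_n$-measurable $\hat f>0$. All $V\in\Z^n$ are constant from time $n$ on. So Lemma~\ref{lem adapted} applies to $\Z^n$ with the single time $t_1=n+1$ and $h_1=1/\hat f$. The resulting $L$ is a supermartingale because $1\in\Z^n$, and $L_{n+1}\ge1/\hat f$. Then $L^n:=L^+_{\cdot\wedge n}$ satisfies (i), $E[L^n_0]\le1$ and $L^n_n\ge1/\hat f$. The minimum principle gives $\inf_tL^n_t>0$.

Choose $V^k\in\Z^n$ with $V^k_n\to\hat f$ in probability, and put $M^k:=V^kL^n$. Then $\delta_k:=E[\max(1-M^k_n,0)]\to0$. For a stopping time $\sigma\le n$, optional stopping and Jensen's inequality give $E[M^k_\sigma]\le1$ and $E[\max(1-M^k_\sigma,0)]\le\delta_k$. Hence $E[|M^k_\sigma-1|]\le2\delta_k$. With $\sigma:=\inf\{t:|M^k_t-1|>\varepsilon\}\wedge n$, this yields
\[
P\big[\sup\nolimits_t|M^k_t-1|>\varepsilon\big]\le2\delta_k/\varepsilon,
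\]
and (ii) follows. By (ii), $L^n_0=1$, the process $L^n$ is constant from $T_n$ on, and $L^n_\tau=L^n_{\tau-}$ on $\{T_n=\tau\}$.

\textit{Step 5 (consistency and conclusion):} Let $m<n$. Since $Z^{[m]}=Z^{[n]}_{\cdot\wedge T_m}$, the process $\tilde L:=L^n_{\cdot\wedge T_m}$ has the properties (i) and (ii) for $\Z^m$, and so does $L^m$. Fatou's lemma gives $E[\tilde L_t/L^m_t]\le1$ and $E[L^m_t/\tilde L_t]\le1$, so that $\tilde L=L^m$. Hence there is a strictly positive RCLL process $L^*$ on $\life$ which agrees with $L^n$ up to $T_n$ for each $n$. Define $X^*:=N/L^*$ on $\life$ and $X^*:=0$ on $\dead$. This process is absorbing and RC in probability.

By Step~4, there are $X^{(n)}\in\bX$ whose associated elements of $\Z$ satisfy $P[\sup_t|Z^{[n]}_tL^n_t-1|>1/n]\le1/n$. On $\{t<T_n\}$, we have $Z^{[n]}_tL^n_t=X^{(n)}_t/X^*_t$. On $\{t\ge\tau\}$, both $X^{(n)}_t$ and $X^*_t$ vanish. So $X^{(n)}_t\to X^*_t$ in probability for each $t$, and $X^*\in\bX$.

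Now let $X\in\bX$ and let $Z\in\Z$ be its associated element. By (i) and Fatou's lemma,
\[
ZL^*\Ind_{\life}=\lim_nZ^{[n]}L^n\Ind_{\life}
\]
is a supermartingale. It has RC paths, so $(ZL^*)_{\tau-}$ exists and is finite. For $t\ge\tau$, the variable $Z^{[n]}_tL^n_t$ equals $(ZL^*)_{T_n}$ if $T_n<\tau$, and $(ZL^*)_{\tau-}$ if $T_n=\tau$. As $T_n\uparrow\tau$, the limit $M^X:=\lim_nZ^{[n]}L^n$ exists and equals $ZL^*$ on $\life$ and $(ZL^*)_{\tau-}$ on $\dead$. It is RCLL, and a supermartingale by Fatou's lemma. Since $Z_tL^*_t=X_t/X^*_t$ on $\{t<\tau\}$, the process $X^*$ is a best element.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor rcll}]
The ``if'' part follows from Theorem~\ref{thm main}. Assume \NUPBR{} and take $(X^n)$ from Lemma~\ref{lem life}. Choose $\lambda_n\in(0,2^{-n}]$ with $P[\lambda_n\sup_{t\le n}X^n_t>2^{-n}]\le2^{-n}$. By the Borel--Cantelli lemma, the series $N:=\sum_n\lambda_nX^n/\sum_n\lambda_n$ a.s. converges locally uniformly. So $N\in\bX$ has RCLL paths, and $K_t:=\inf_{u\le t}N_u^2$ is nonincreasing, RCLL and strictly positive on $\life$. By the minimum principle, $M^N$ is also strictly positive there. Put
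\[
Y:=KM^N/N\ \text{ on }\life,\qquad Y:=1\ \text{ on }\dead.
\]
The paths of $Y$ are strictly positive and RC, with left limits except possibly at $\tau<\infty$. If $N_{\tau-}>0$, then $Y_{\tau-}$ clearly exists. If $N_{\tau-}=0$, then $Y\le NM^N$ on $\life$ gives $Y_{\tau-}=0$. For $X\in\X$, we have $XY=KXY^*$. As $K$ is nonincreasing and $Y^*$ is a GSMD, so is $Y$. In the adapted case, $\GG=\FF$ and $Y$ is adapted, so that $Y$ is an $\FF$-SMD.
\end{proof}

\subsection{Proof of Theorem~\ref{thm dsv}}

The functional $\ell$ need not be continuous on $\bX$, so that DSV cannot be applied to $X^*$ directly. We therefore first turn DSV into a maximal inequality, which does pass to the closure.

\begin{proof}[Proof of Theorem~\ref{thm dsv}]
``(3) $\Rightarrow$ (2)'': Take $Y=Y^*$.

``(2) $\Rightarrow$ (1)'': We have $\ell(X)\le\sup_q(X_qY_q)/\liminf_{q\upuparrows\tau}\hat X_qY_q$, and the maximal inequality gives $P[\sup_qX_qY_q>c]\le E[Y_0]/c$ for all $X\in\X$.

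``(1) $\Rightarrow$ (3)'': By (D), $sw^t(X,\hat X)\in\X$ for each $X\in\X$, and $\ell(sw^t(X,\hat X))=X_t/\hat X_t$ on $\{t<\tau\}$. So \NUPBR{} holds, and $X^*$ exists by Theorem~\ref{thm best}.

Consider all pairs $(X,\eta)$ of a dominating $X\in\X$ and a random variable $\eta$ with $0<\eta\le\ell(X)$. Let $\mathcal V$ be the set of the associated processes on $[0,\infty]$ given by
\[
V_t:=X_t/\hat X_t\ \text{ on }\{t<\tau\},\qquad V_t:=\eta\ \text{ on }\{t\ge\tau\}.
\]
They are strictly positive and RC in probability, and $1\in\mathcal V$. The set $\mathcal V$ is convex because $\ell$ is concave. It is also stable under $sw^s$. Indeed, if $V$ and $V'$ come from $(X,\eta)$ and $(X',\eta')$, then $sw^s(V,V')$ comes from $sw^s(X,X')$ and the variable which equals $\eta'X_s/X'_s$ on $\{s<\tau\}$ and $\eta$ on $\{s\ge\tau\}$. Switching to $1$ shows that $\mathcal V_t\subseteq\mathcal V_\infty$, and $\mathcal V_\infty$ is bounded by DSV.

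Map $[0,\infty]$ onto $[0,1]$ by $t\mapsto t/(1+t)$ and keep the processes constant after $1$. Then $\mathcal V$ becomes an SP for the trivial filtration which satisfies \NUPBR. Theorem~\ref{thm best} gives a strictly positive process $Y'$ on $[0,\infty]$ with $Y'_0=1$ such that all $VY'$, $V\in\mathcal V$, are supermartingales in a common filtration. In particular, $Y'$ is a supermartingale with $Y'_\infty>0$, and so $\inf_qY'_q>0$.

For $X\in\X$, the maximal inequality for the pair $((X+\hat X)/2,1/2)$ gives
\[
P\Big[\sup_{q<\tau}Y'_qX_q/\hat X_q>2c\Big]\le1/c\qquad\text{for all }c>0.
\]
If the supremum is restricted to finitely many $q$, this bound is preserved under convergence in probability. It therefore holds for all $X\in\cl\X$, and in particular for $X^*$. Thus $\sup_{q<\tau}X^*_q/\hat X_q<\infty$. The limit in (3) exists because it is the limit of $M^{\hat X}$, and it follows that it is strictly positive.
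\end{proof}

\section{Counterexamples}

In this section, $\FF$ is trivial. The first example shows that without convexity, a lack of information has a real effect. In particular, Theorem~\ref{thm main} cannot be deduced by embedding $\X$ into an SP.

\begin{example}\label{ex fbm}
Let $B$ be a fractional Brownian motion with Hurst index $H\in(1/2,1)$. Let $\X$ consist of the processes $\exp(\int_0^\cdot\theta\,dB)$, where $\theta$ is a deterministic $\{0,1\}$-valued step function, so that the integral is a finite sum of increments. This is a switching set of strictly positive continuous processes. The increments of $B$ are positively correlated, and so $E[X_t]\le\exp(t^{2H}/2)$ for all $X\in\X$. Hence \NUPBR{} holds, and there is a GSMD by Theorem~\ref{thm main}.

However, there is no $\HH$-SMD $Y$ for any filtration $\HH$. Otherwise $e^B=(e^BY)^+/Y^+$ would be a semimartingale in the usual augmentation of $\HH$, and by Stricker's theorem also in its own filtration. This is false; see \cite{Rog97}. By Theorem~\ref{thm best}, no absorbing SP containing $\X$ satisfies \NUPBR.
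\end{example}

For the other two examples, let $\tau$ be standard exponential, let $G$ be an independent standard normal variable, and put $\xi:=2/G^2$. Then $E[e^{-h\xi}]=e^{-2\sqrt h}$ for $h\ge0$. For $s<t$, we write $h:=t-s$. The next example confirms the conjecture in \cite[Section~3]{Bal22} that a strictly positive generalised supermartingale can approach $0$ at a finite random time.

\begin{example}\label{ex min}
Let $g_t:=\sqrt{(\tau-t)\wedge1}$ for $t<\tau$ and $g_t:=1$ for $t\ge\tau$. Then $Z_t:=e^{-\xi t}g_t$ has strictly positive RCLL paths and $Z_{\tau-}=0$. Since $g_t/g_s\le1+(\tau-s)^{-1/2}\Ind_{\{s<\tau\le t\}}$ and the density of $\tau$ is at most $1$,
\[
E[Z_t/Z_s]\le e^{-2\sqrt h}\,(1+2\sqrt h)\le1.
\]
So $Z$ is a generalised supermartingale.
\end{example}

Finally, ``(2) $\Rightarrow$ (1)'' in Theorem~\ref{thm dsv} fails for GSMDs, even for those with continuous paths.

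\begin{example}\label{ex dsv}
Let $S_t:=\sqrt{\tau/(\tau-t)}$ for $t<\tau$ and $S_t:=0$ for $t\ge\tau$. Let $\X$ consist of all processes $SK$, where $K_0=1$ and $K$ has nonincreasing RC paths which are strictly positive on $\life$. This is an absorbing SP with lifetime $\tau$. It contains the dominating element $\hat X:=\Ind_{\life}$ and the processes $S\wedge n$. As $\ell(S\wedge n)=n$, DSV for $\hat X$ fails.

On the other hand, $Y_t:=e^{-\xi t}$ satisfies $\lim_{t\upuparrows\tau}\hat X_tY_t=e^{-\xi\tau}>0$. For $X\in\X$, we have $X_t/X_s\le S_t/S_s$ on $\{s<\tau\}$. By independence and the lack of memory of $\tau$,
\[
E\Big[\frac{X_tY_t}{X_sY_s}\Ind_{\{s<\tau\}}\Big]\le e^{-2\sqrt h}e^{-t}E\big[\sqrt{1+h/\tau}\,\big]\le e^{-2\sqrt h}e^{-t}(1+\sqrt{\pi h})\le P[s<\tau].
\]
On $\{s\ge\tau\}$ the ratio equals $1$. Hence $Y$ is a GSMD.
\end{example}

\appendix

\section{Auxiliary results}

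\begin{lemma}\label{lem static}
Let $\mathcal C\subseteq L^0_+$ be nonempty, convex, closed and bounded, and let $\Gamma$ be the essential union of the events $\{f>0\}$, $f\in\mathcal C$. Then there is an $\hat f\in\mathcal C$ with $\{\hat f>0\}=\Gamma$ and $E[(f/\hat f)\Ind_\Gamma]\le P[\Gamma]$ for all $f\in\mathcal C$.
\end{lemma}

\begin{proof}
If $\mathcal C$ contains a strictly positive element, this is Kardaras \cite[Theorem~3.2]{Kar13a}. In general, choose $f_n\in\mathcal C$ with $\bigcup_n\{f_n>0\}=\Gamma$. Then $\sum_{n\ge1}2^{-n}f_n$ is finite, belongs to $\mathcal C$ and is positive on $\Gamma$. If $P[\Gamma]>0$, apply the cited result under $P[\,\cdot\,|\,\Gamma]$. Otherwise take $\hat f=0$.
\end{proof}

\begin{lemma}\label{lem closure}
Let $\X$ be an absorbing SP, $s\ge0$ and $A\in\F$. Suppose that $sw^{s,A}(X,X')\in\cl\X$ for all $X,X'\in\X$ with $\{X'_s=0\}\subseteq\{X_s=0\}$. Then $sw^{s,A}(V,V')\in\bX$ for all $V,V'\in\bX$. In particular, $\bX$ is a convex switching set.
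\end{lemma}

\begin{proof}
Switching and convex combinations preserve absorption and right-continuity in probability. So we only need to show that $sw^{s,A}(V,V')\in\cl\X$. Take nets $X^i\to V$ and $X'^i\to V'$ in $\X$. For $\varepsilon\in(0,1)$, put
\[
U^i:=(1-\varepsilon)X'^i+\varepsilon X^i,\qquad U:=(1-\varepsilon)V'+\varepsilon V.
\]
By assumption, $sw^{s,A}(X^i,U^i)\in\cl\X$. On $A$ and for $t\ge s$, its value is $r^iU^i_t$, where $r^i:=(X^i_s/U^i_s)\Ind_{\{U^i_s>0\}}\le1/\varepsilon$. On $\{U_s>0\}$, this converges in probability to $V_sU_t/U_s$. On $\{U_s=0\}$, it converges to $0=V_t$ because $U^i_t\to U_t=0$. Hence $sw^{s,A}(V,U)\in\cl\X$.

Now let $\varepsilon\to0$. For $t\ge s$, the variable $sw^{s,A}(V,U)_t$ tends to $V_sV'_t/V'_s$ on $A\cap\{V'_s>0\}$. On $A\cap\{V'_s=0\}$ we have $V'_t=0$, so it equals $V_t$ for every $\varepsilon$. The limit is therefore $sw^{s,A}(V,V')$. For the last assertion, note that the hypothesis holds for all $A\in\F_s$ by (D).
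\end{proof}

The last lemma is the non-adapted form of \cite[Proposition~1.21]{Bal22}.

\begin{lemma}\label{lem life}
Let $\X$ be an absorbing SP. Then there are a $\GG$-stopping time $\tau>0$ and $X^n\in\X$ such that $\{X^n_t>0\}\uparrow\Omega_t=\{t<\tau\}$ for every $t\ge0$.
\end{lemma}

\begin{proof}
For $X\in\X$, put $\tau^X:=\sup\{q:X_q>0\}$. Then $\{t<\tau^X\}\subseteq\{X_t>0\}$ by absorption, and the reverse inclusion holds by (R). So $\tau^X>0$, and $\tau^X$ is a $\GG$-stopping time because $\{X_t>0\}\in\G_t$. Since $\tau^{(X+X')/2}=\tau^X\vee\tau^{X'}$, there are $X^n\in\X$ with $\tau^{X^n}\uparrow\tau:=\esssup_{X\in\X}\tau^X$. These have the stated properties.
\end{proof}

\end{document}
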